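\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{mathpazo}
\usepackage[margin=2.8cm]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\numberwithin{equation}{section}
\DeclareMathOperator{\Pm}{Prym}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ep}{\varepsilon}
\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemm}{Lemma}

\begin{document}

\title[Abelian varieties with generalized quaternion action]{A direct proof of the Prym decomposition of abelian varieties with generalized quaternion action}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Abelian varieties, group actions, Prym varieties, idempotents}
\subjclass[2020]{14K02, 14H40, 20C05}

\begin{abstract}
Carocca, Reyes-Carocca and Rodr\'iguez expressed the isotypical and group algebra decompositions of an abelian variety with generalized quaternion action in terms of Prym varieties. We give a short, self-contained proof of their theorem. It uses no characters, Schur indices or induced representations, and it does not require the Wedderburn decomposition to be computed. The isogenies come out explicitly. We also recover the dimensions of the factors and the criterion for the decomposition to be trivial.
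\end{abstract}

\maketitle

\section{Introduction and statement of the results}

One of the oldest ways of splitting an abelian variety is to use an involution: up to isogeny, the variety is the product of its invariant and anti-invariant parts. For the Jacobian of a double covering, the second part is the classical Prym variety. Kani and Rosen \cite{KR} and Lange and Recillas \cite{LR} extended this principle to finite groups by means of idempotents. For any particular group, one would like to recognize the resulting factors as Prym varieties of pairs of subgroups.

This note concerns the generalized quaternion group
$$G=Q(2^n)=\langle x,y : x^{2^{n-1}}=1,\ y^2=x^{2^{n-2}},\ yxy^{-1}=x^{-1}\rangle, \qquad n \geqslant 3,$$
for which the problem was solved by Carocca, Reyes-Carocca and Rodr\'iguez in \cite{CRR}. Our purpose is to give a simpler proof of their decomposition theorem.

\subsection{The decomposition theorem}
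Let $G$ act on a complex abelian variety $A$. The primitive central idempotents of $\Q[G]$ split $A$ up to isogeny, giving the \emph{isotypical decomposition}. Breaking each of them into primitive idempotents gives a \emph{group algebra decomposition}. For subgroups $H \leqslant K$ of $G$, let $A_K$ be the largest abelian subvariety fixed pointwise by $K$, and let $\Pm(A_H/A_K)$ be its complement in $A_H$. Precise definitions are in \S\ref{pre}.

We keep the names given to the subgroups in \cite{CRR}:
$$K_j=\langle x^{2^{n-j}}\rangle \quad (1 \leqslant j \leqslant n), \qquad H_j=\langle K_j,y\rangle, \quad \tilde H_j=\langle K_j,xy\rangle \quad (2 \leqslant j \leqslant n-1).$$
Thus $K_1$ is trivial and $Z=K_2=\langle y^2\rangle$ is the center. The subgroups of index two are $N_1=\langle x\rangle$, $N_2=\langle x^2,y\rangle$ and $N_3=\langle x^2,xy\rangle$.

\begin{theo}[{\cite[Theorem 1]{CRR}}]\label{main}
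Let $G=Q(2^n)$, with $n \geqslant 3$, act on an abelian variety $A$. Then
\begin{equation}\label{iso}
A \sim A_G \times \prod_{i=1}^3 \Pm(A_{N_i}/A_G) \times \Pm(A/A_Z) \times \prod_{j=2}^{n-2} \Pm(A_{K_j}/A_{K_{j+1}})
\end{equation}
is the isotypical decomposition of $A$, and both
\begin{align}
A &\sim A_G \times \prod_{i=1}^3 \Pm(A_{N_i}/A_G) \times \Pm(A/A_Z) \times \prod_{j=2}^{n-2} \Pm(A_{H_j}/A_{H_{j+1}})^2, \label{gad1}\\
A &\sim A_G \times \prod_{i=1}^3 \Pm(A_{N_i}/A_G) \times \Pm(A/A_Z) \times \prod_{j=2}^{n-2} \Pm(A_{\tilde H_j}/A_{\tilde H_{j+1}})^2 \label{gad2}
\end{align}
are group algebra decompositions. For $2 \leqslant j \leqslant n-2$ one has
\begin{equation}\label{square}
\Pm(A_{K_j}/A_{K_{j+1}}) \sim \Pm(A_{H_j}/A_{H_{j+1}})^2 \sim \Pm(A_{\tilde H_j}/A_{\tilde H_{j+1}})^2.
\end{equation}
\end{theo}

For $n=3$, a case treated separately in \cite{CRR}, the products over $j$ are empty. The proof shows that each square in \eqref{square} maps onto the left-hand side by
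\begin{equation}\label{map}
(b,b') \longmapsto b+x^{2^{n-j-2}}(b').
\end{equation}
The other isogenies are obtained from these by addition in $A$, and all their kernels are killed by $2^n$.

\subsection{Dimensions and triviality}
The same argument yields the two complements to Theorem \ref{main} found in \cite{CRR}. Let $\chi_1,\chi_2,\chi_3,\chi_4$ be the representations of degree one sending $(x,y)$ to $(1,1)$, $(1,-1)$, $(-1,1)$, $(-1,-1)$. Put $\omega=\exp(2\pi i/2^{n-1})$. For $0<s<2^{n-2}$, let $\Theta_s$ be the irreducible representation of degree two in which $x$ has eigenvalues $\omega^{\pm s}$. Write the representation of $G$ on the tangent space of $A$ as
$$\rho_a \simeq \bigoplus_i a_i\chi_i \oplus \bigoplus_s b_s\Theta_s.$$
These representations enter only because the next two statements refer to them.

\begin{prop}[{\cite[Proposition 1]{CRR}}]\label{dims}
If $s$ is an odd multiple of $2^{j-1}$, then $b_s=b_{2^{j-1}}$. Furthermore,
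$$\dim A_G=a_1, \qquad \dim \Pm(A_{N_i}/A_G)=a_{i+1}, \qquad \dim \Pm(A/A_Z)=2^{n-2}b_1,$$
and for $2 \leqslant j \leqslant n-2$,
$$\dim \Pm(A_{H_j}/A_{H_{j+1}})=\dim \Pm(A_{\tilde H_j}/A_{\tilde H_{j+1}})=2^{n-j-2}b_{2^{j-1}}.$$
\end{prop}

A group algebra decomposition is \emph{trivial} if only one of the factors listed in it is nonzero.

\begin{theo}[{\cite[Theorem 2]{CRR}}]\label{trivial}
For a faithful action of $G$ on $A$, these conditions are equivalent:
\begin{enumerate}
\item the group algebra decompositions of $A$ are trivial;
\item $A_Z=0$;
\item $A_K=0$ for every subgroup $K \neq 1$;
\item $a_1=\cdots=a_4=0$, and $b_s=0$ whenever $s$ is even;
\item no $g \neq 1$ has the eigenvalue $1$ in $\rho_a$.
\end{enumerate}
\end{theo}

If $A=JS$ and the action comes from one on the Riemann surface $S$, then $A_K$ is isogenous to the Jacobian of $S/K$, and $\Pm(A_H/A_K)$ to the Prym variety of $S/H \to S/K$. In this way one also recovers \cite[Corollary 1]{CRR}. The results of \cite{CRR} on signatures, families and period matrices are not considered here.

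\subsection{Earlier work and the present proof}
The proof of Theorem \ref{main} in \cite{CRR} starts from the list of complex irreducible representations of $G$. It finds their Galois orbits and Schur indices, decomposes the permutation representations of the subgroups above by Frobenius reciprocity, and then invokes \cite[Theorem 6.2]{CR} to pass from representations to Prym varieties. Jacobians with $Q(8)$-action had been treated in \cite{LR}. For the closely related dihedral groups see \cite{CReR} and \cite{AR}.

The idempotents we use are known in the theory of group rings. They are a special case of those constructed for nilpotent groups by Jespers, Olteanu and del R\'io \cite[Theorem 4.5]{JOR}, where the conjugation \eqref{swap} below also occurs. That construction rests on strong Shoda pairs and on the description of the simple components as crossed products. Idempotents of the same shape are used over finite fields for dihedral and quaternion codes \cite{DFP}, \cite{AP}. An elementary computation of the Wedderburn decomposition of rational dihedral and quaternion group algebras is due to Giraldo Vergara and Brochero Mart\'inez \cite{GB}.

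What we contribute is a shorter route to Theorem \ref{main}, which needs neither the list of representations nor the structure of the matrix components. We begin with the idempotents that \emph{define} the Prym varieties in the statement, and check directly that they are primitive. With one exception, each generates a left ideal that is a line over a field, and is therefore minimal. The exception is settled by Hamilton's formula for the norm of a quaternion. Nothing has to be counted to see that no factor is missing, because the central idempotents telescope to $1$. The only arithmetic input is the irreducibility of $T^{2^k}+1$ over $\Q$.

Section \ref{pre} contains the definitions and two formal lemmas. Theorem \ref{main} and Proposition \ref{dims} are proved in \S\ref{proofs}, and Theorem \ref{trivial} in \S\ref{last}.

\section{Preliminaries}\label{pre}

\subsection{Idempotents and subvarieties}
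Put $R=\Q[G]$. For $f \in R$, let $fA$ be the image of the endomorphism $mf$ of $A$, where $m$ is any positive integer with $mf \in \Z[G]$. This abelian subvariety does not depend on $m$. For $u \in G$ we have $(ufu^{-1})A=u(fA) \cong fA$.

\begin{lemm}\label{sum}
Let $f_1,\ldots,f_r$ be pairwise orthogonal idempotents of $R$ with sum $e$, and let $m \geqslant 1$ satisfy $mf_k \in \Z[G]$ for all $k$. Then addition $f_1A \times \cdots \times f_rA \to eA$ is an isogeny whose kernel is killed by $m$.
\end{lemm}

\begin{proof}
Its composite with $a \mapsto (mf_1a,\ldots,mf_ra)$, in either order, is multiplication by $m$.
\end{proof}

For a subgroup $K$, put $\ep_K=|K|^{-1}\sum_{g \in K}g$ and $A_K=\ep_KA$. If $H \leqslant K$, then
\begin{equation}\label{nest}
\ep_H\ep_K=\ep_K\ep_H=\ep_K.
\end{equation}
So $\ep_H-\ep_K$ is an idempotent orthogonal to $\ep_K$, and it is nonzero if $H \neq K$. We set
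$$\Pm(A_H/A_K)=(\ep_H-\ep_K)A.$$
Lemma \ref{sum} gives $A_H \sim \Pm(A_H/A_K) \times A_K$. This is the defining property used in \cite{CRR}; it determines the Prym variety up to isogeny.

\subsection{The two decompositions}
An idempotent $f \neq 0$ is \emph{primitive} if it is not a sum of two nonzero orthogonal idempotents. This holds when the left ideal $Rf$ is minimal, since such a sum would split $Rf$. A \emph{primitive central} idempotent is a nonzero central idempotent that is not a sum of two nonzero orthogonal central ones.

By definition \cite{LR}, the isotypical decomposition is the result of applying Lemma \ref{sum} to the unique expression of $1$ as a sum of orthogonal primitive central idempotents. A group algebra decomposition results from writing each of these as a sum of orthogonal primitive idempotents. The factors coming from the same central idempotent are then collected into a power.

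\begin{lemm}\label{central}
If a central idempotent $e \neq 0$ is a sum of conjugates of one primitive idempotent $f$, then $e$ is primitive central.
\end{lemm}

\begin{proof}
Let $c$ be a central idempotent. Since $f=cf+(1-c)f$, either $cf=0$ or $cf=f$. Conjugating and adding gives $ce=0$ or $ce=e$.
\end{proof}

\section{Proof of Theorem \ref{main} and Proposition \ref{dims}}\label{proofs}

\subsection{Proof of Theorem \ref{main}}\mbox{}

\smallskip
\noindent\emph{Step 1: a decomposition of $1$.}
Let $t_j=x^{2^{n-j-1}}$, so that $K_{j+1}=\langle t_j\rangle$ and $K_j=\langle t_j^2\rangle$. These subgroups are normal. Hence
$$e_j=\ep_{K_j}-\ep_{K_{j+1}}=\tfrac12(1-t_j)\,\ep_{K_j} \qquad (1 \leqslant j \leqslant n-2)$$
are central idempotents, and $t_je_j=-e_j$. Their sum telescopes to $1-\ep$, where $\ep=\ep_{\langle x^2\rangle}$.

The quotient $G/\langle x^2\rangle$ is a Klein four group. So $\ep$ is the sum of the four orthogonal central idempotents $\frac14(1\pm x)(1\pm y)\ep$. For the signs $++$, $+-$, $-+$, $--$, in this order, expanding the product shows that they are
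$$c_0=\ep_G, \qquad c_i=\ep_{N_i}-\ep_G \quad (i=1,2,3).$$
In view of \eqref{nest}, we have a decomposition into nonzero orthogonal central idempotents
\begin{equation}\label{one}
1=c_0+c_1+c_2+c_3+e_1+\cdots+e_{n-2}.
\end{equation}
Their images in $A$ are, by definition, the factors of \eqref{iso}.

\smallskip
\noindent\emph{Step 2: halving $e_j$ for $j \geqslant 2$.}
Here $y^2 \in K_j$, so $\ep_{H_j}=\frac12(1+y)\ep_{K_j}$, and likewise for $j+1$. Therefore
$$f_j:=\ep_{H_j}-\ep_{H_{j+1}}=\tfrac12(1+y)e_j.$$
The element $u=x^{2^{n-j-2}}$ satisfies $uyu^{-1}=u^2y=t_jy$. Since $t_je_j=-e_j$,
\begin{equation}\label{swap}
uf_ju^{-1}=\tfrac12(1-y)e_j=e_j-f_j.
\end{equation}
Thus $e_j$ is the sum of two orthogonal conjugates of $f_j$.

\smallskip
\noindent\emph{Step 3: the idempotents $c_i$, $f_j$ and $e_1$ are primitive.}
We show that they generate minimal left ideals. For $c_i$ this is clear, as $Rc_i=\Q c_i$.

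For $1 \leqslant j \leqslant n-2$, consider the ring $L_j=\Q[x]e_j$, with identity $e_j$. The relation $t_je_j=-e_j$ makes it a nonzero quotient of the cyclotomic field
$$\Q[T]/(T^{2^{n-j-1}}+1),$$
so it is isomorphic to that field. Now $R=\Q[x]+\Q[x]y$, and $yf_j=f_j=e_jf_j$ for $j \geqslant 2$. Hence
$$Rf_j=L_jf_j.$$
This is a line over $L_j$, and any left ideal inside it is an $L_j$-subspace. So it is minimal.

Finally, $Re_1=L_1+L_1y$ and $y^2e_1=t_1e_1=-e_1$. Since $y$ inverts $x$, we have $ya=\bar ay$ for $a \in L_1$, where the bar is complex conjugation in the cyclotomic field $L_1$. Consequently
$$(\bar a-by)(a+by)=\bar aa+\bar bb \qquad (a,b \in L_1).$$
Unless $a=b=0$, the right-hand side is positive under an embedding $L_1 \subset \mathbb{C}$, and so is invertible in $L_1$. Thus every nonzero element of $Re_1$ generates it as a left ideal.

\smallskip
\noindent\emph{Conclusion.}
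By Steps 2 and 3 and Lemma \ref{central}, every term of \eqref{one} is primitive central. Hence \eqref{iso} is the isotypical decomposition. Substituting $e_j=f_j+uf_ju^{-1}$ for $j \geqslant 2$ refines \eqref{one} into orthogonal primitive idempotents. As $f_jA=\Pm(A_{H_j}/A_{H_{j+1}})$, the resulting group algebra decomposition is \eqref{gad1}. Lemma \ref{sum}, which applies throughout with $m=2^n$, also shows that \eqref{map} is an isogeny $(f_jA)^2 \to e_jA$.

The pair $(x,xy)$ satisfies the same relations as $(x,y)$. Using it instead preserves $N_1$ and every $K_j$, interchanges $N_2$ and $N_3$, and replaces $H_j$ by $\tilde H_j$. This gives \eqref{gad2} and the rest of \eqref{square}. \qed

\subsection{Proof of Proposition \ref{dims}}
For an idempotent $f$, the dimension of $fA$ is the rank of $\rho_a(f)$. Since $x^2$ fixes no nonzero vector of any $\Theta_s$, the operator $\rho_a(c_i)$ projects onto $a_{i+1}\chi_{i+1}$. So $\dim c_iA=a_{i+1}$ for $0 \leqslant i \leqslant 3$.

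The operator $\rho_a(e_j)$ projects onto the $(-1)$-eigenspace of $t_j$. This is the sum of the eigenspaces of $x$ for the $2^{n-j-1}$ roots of $T^{2^{n-j-1}}+1$. These roots are the $\omega^{\pm s}$, where $0<s<2^{n-2}$ and $s$ is an odd multiple of $2^{j-1}$. Each of $\omega^{\pm s}$ has multiplicity $b_s$ in $\rho_a$, and hence $2b_s$ in $H_1(A,\Q)\otimes\mathbb{C} \simeq \rho_a\oplus\bar\rho_a$. The roots of an irreducible rational polynomial occur equally often as eigenvalues of a rational matrix. Therefore $b_s=b_{2^{j-1}}$ and
$$\dim e_jA=2^{n-j-1}b_{2^{j-1}}.$$
For $j=1$ this is the dimension of $\Pm(A/A_Z)$. For $j \geqslant 2$ we divide by two, using \eqref{square}. \qed

\section{Proof of Theorem \ref{trivial}}\label{last}

Since $y^2$ acts nontrivially, the factor $e_1A=(1-y^2)A$ is nonzero. In any group algebra decomposition, the product of the other factors is isogenous to $(1-e_1)A=A_Z$. So (1) and (2) are equivalent, and by Proposition \ref{dims} they are equivalent to (4).

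The only involution of $G$ is $y^2$. Every subgroup $K \neq 1$ therefore contains $Z$, so $A_K \subseteq A_Z$ and (2) implies (3). The tangent space of $A_{\langle g\rangle}$ is the fixed space of $\rho_a(g)$. Hence (3) implies (5), and (5) applied to $g=y^2$ gives (2). \qed

\end{document}
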